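\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}
\title[A short proof of sharp estimates on modulation spaces]
{A short proof of the sharp estimates for Schr\"odinger type propagators on modulation spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guo and Zhao determined how much decay a Sj\"ostrand symbol needs for a Fourier integral operator of Schr\"odinger type to be bounded on $M^{p,q}$. We give a short proof of their theorem. Taylor's formula bounds the operator by a lattice sum, and H\"older's inequality estimates this sum for all $p$ and $q$, without kernel theorems or interpolation. The second derivatives of the phase need only lie in $M^{\infty,1}$, and the bound is polynomial rather than exponential in their norms. The method also proves the two companion theorems, on non-separated phases and on phases of high growth.
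\end{abstract}

\maketitle

\section{Introduction}

A symbol $\sigma$ and a real phase $\Phi\in C^2(\R^{2d})$ define the Fourier integral operator (FIO)
\[
T_{\sigma,\Phi}f(x)=\int_{\R^d}\sigma(x,\xi)e^{2\pi i\Phi(x,\xi)}\hat f(\xi)\,d\xi,\qquad f\in\cS(\R^d).
\]
We study its boundedness on the modulation spaces $M^{p,q}$, which are recalled in Section 2. As usual, $T\in\cL(M^{p,q})$ means that $\|Tf\|_{M^{p,q}}\lesssim\|f\|_{M^{p,q}}$ for $f\in\cS$. Symbols are taken from the weighted Sj\"ostrand class $M^{\infty,1}_{v_{s_1,s_2}\otimes1}(\R^{2d})$, where $v_{s_1,s_2}(x,\xi)=\jb{x}^{s_1}\jb{\xi}^{s_2}$.

The hypotheses on the phase are those of Guo--Zhao \cite{GZ}. Let $X$ be either their space $W_\epsilon=W^{\infty,\infty}_{1\otimes v_{d+\epsilon,d+\epsilon}}(\R^{2d})$, $\epsilon>0$, or the larger space $M^{\infty,1}(\R^{2d})$. \emph{Every theorem below holds for both choices of $X$.}
\begin{itemize}
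\item The \emph{$(\alpha,t_1,t_2)$-growth condition}, for $t_1,t_2\ge0$, asks that
\begin{equation}\label{growth}
|\nabla_x\Phi(x,\xi)-\nabla_x\Phi(0,\xi)|\le C_0\jb{x}^{1-\alpha}
\end{equation}
and that the following quantity be finite:
\[
N=\sum_{j,k=1}^d\Big(\|\jb{x}^{-t_1}\partial_{x_j}\partial_{x_k}\Phi\|_X
+\|\partial_{x_j}\partial_{\xi_k}\Phi\|_X
+\|\jb{\xi}^{-t_2}\partial_{\xi_j}\partial_{\xi_k}\Phi\|_X\Big).
\]
The value $\alpha=-\infty$ indicates that \eqref{growth} is not required.
\item The \emph{uniform separation condition} asks that, for some $R,\delta>0$,
\begin{align*}
|x-x'|\ge R&\ \Longrightarrow\ |\nabla_\xi\Phi(x,\xi)-\nabla_\xi\Phi(x',\xi)|\ge\delta\quad\text{for all }\xi,\\
|\xi-\xi'|\ge R&\ \Longrightarrow\ |\nabla_x\Phi(x,\xi)-\nabla_x\Phi(x,\xi')|\ge\delta\quad\text{for all }x.
\end{align*}
\end{itemize}

For smooth non-degenerate phases, Cordero--Nicola--Rodino \cite{CNR} and Cordero--Nicola \cite{CN} obtained boundedness results for $\alpha=1$ and $\alpha=0$ from Schur tests. Guo and Zhao found the exact range of exponents for every $\alpha\in[0,1]$. Our main purpose is to simplify the proof of that result, \cite[Theorem 1.1]{GZ}.

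\begin{theorem}[Separated phases]\label{T1}
Let $p,q\in[1,\infty]$, $s_1,s_2\in\R$ and $\alpha\in[0,1]$. Then {\rm(1)--(3)} are equivalent.
\begin{enumerate}
\item $T_{\sigma,\Phi}\in\cL(M^{p,q})$ whenever $\sigma\in M^{\infty,1}_{v_{s_1,s_2}\otimes1}$ and $\Phi$ satisfies the $(\alpha,0,0)$-growth and uniform separation conditions.
\item $s_1,s_2\ge0$ and, if $\alpha<1$,
\[
\ell^p_{\frac{s_1}{1-\alpha}}(\Z^d)\subset\ell^q(\Z^d),\qquad
\ell^q_{\frac{s_1}{1-\alpha}+s_2}(\Z^d)\subset\ell^p(\Z^d).
\]
\item $s_1,s_2\ge0$ and, if $\alpha<1$,
\begin{align*}
s_1&>d(1-\alpha)(1/q-1/p)&&\text{when }q<p,\\
s_1+(1-\alpha)s_2&>d(1-\alpha)(1/p-1/q)&&\text{when }p<q.
\end{align*}
\end{enumerate}
When they hold,
\begin{equation}\label{norm}
\|T_{\sigma,\Phi}\|_{\cL(M^{p,q})}\lesssim(1+N)^d\,\|\sigma\|_{M^{\infty,1}_{v_{s_1,s_2}\otimes1}}.
\end{equation}
\end{theorem}

Remarks on Theorem \ref{T1}:
\begin{enumerate}
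\item In \cite{GZ} one has $X=W_\epsilon$ and a bound exponential in $N$. That bound follows from \eqref{norm}, since $(1+N)^d\lesssim e^{cN}$ for each $c>0$.
\item The only earlier proof we know is the one in \cite{GZ}. It develops product estimates in four mixed modulation spaces, applies kernel theorems, proves four endpoint theorems and interpolates. We replace these steps by two lemmas.
\begin{itemize}
\item[$\circ$] \textbf{One pointwise bound.} Lemma \ref{envelope} handles the symbol and the phase together. It uses a norm that is exactly dilation invariant, so no dilation or localization estimates are needed.
\item[$\circ$] \textbf{One inequality for all exponents.} Lemma \ref{holder} groups the terms of a lattice sum by input and output frequency. H\"older's inequality then gives the sharp range directly. This is the main new step.
\end{itemize}
Necessity comes from three substitutions in a single inequality, \eqref{test}.
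\item Several ideas are borrowed. Concentration near the graph of $\nabla\Phi$ is the basis of \cite{CNR,CN}. Reductions to composition operators on sequences appear in \cite{CGN,FGP}, and \cite{FGP} treats smooth phases with $\alpha=1$ in this way. Phases with Hessian in $M^{\infty,1}$ go back to Boulkhemair \cite{B}; see \cite{OUT} for recent work. Exponentiating a Taylor remainder in a Banach algebra follows \cite{CT,NPT}, and a common integrable majorant for such remainders is used in \cite{CNR2}. The exchange of decay in $x$ for decay in the frequency shift is from \cite{CN,GZ}. Testing the phase $\jb{x}^{2-\alpha}$ on sums of bumps is from \cite{GZ}.
\end{enumerate}

The same lattice sum gives \cite[Theorem 1.2]{GZ}, in which separation is dropped.

\begin{theorem}[Non-separated phases]\label{T2}
Let $p,q\in[1,\infty]$, $s_1,s_2\in\R$ and $\alpha\in[0,1]$. Then {\rm(1)--(3)} are equivalent, and they imply \eqref{norm}.
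\begin{enumerate}
\item $T_{\sigma,\Phi}\in\cL(M^{p,q})$ whenever $\sigma\in M^{\infty,1}_{v_{s_1,s_2}\otimes1}$ and $\Phi$ satisfies the $(\alpha,0,0)$-growth condition.
\item $\ell^\infty_{s_1}\subset\ell^p$, $\ell^q_{s_2}\subset\ell^1$ and, if $\alpha<1$, $\ell^\infty_{(s_1-\alpha d/p)/(1-\alpha)}\subset\ell^q$.
\item $s_1\ge d/p$, $s_2\ge d/q'$ and, if $\alpha<1$, $s_1\ge\alpha d/p+(1-\alpha)d/q$. These three inequalities are strict when $p<\infty$, $q>1$ and $q<\infty$, respectively.
\end{enumerate}
\end{theorem}

Letting the scale in Lemma \ref{envelope} depend on the point gives \cite[Theorem 1.3]{GZ}.

\begin{theorem}[High growth]\label{T3}
Let $p\in[1,\infty]$, $s_1,s_2\in\R$ and $t_1,t_2\ge0$. Then {\rm(1)} and {\rm(2)} are equivalent.
\begin{enumerate}
\item $T_{\sigma,\Phi}\in\cL(M^p)\cap\cL(M^{p'})$ whenever $\sigma\in M^{\infty,1}_{v_{s_1,s_2}\otimes1}$, $\Phi$ satisfies the $(-\infty,t_1,t_2)$-growth and uniform separation conditions, and, for some $C_1$,
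\[
\|T_{v_{s_1,s_2}\sigma,\Phi}\|_{\cL(L^2)}\le C_1\|\sigma\|_{M^{\infty,1}_{v_{s_1,s_2}\otimes1}}.
\]
\item $s_j\ge dt_j|1/p-1/2|$ for $j=1,2$.
\end{enumerate}
When they hold, both operator norms are $\lesssim(1+N)^{d|2/p-1|}\|\sigma\|_{M^{\infty,1}_{v_{s_1,s_2}\otimes1}}$.
\end{theorem}

Remarks on Theorem \ref{T3}:
\begin{enumerate}
\item The bound uses the weights $t_1,t_2$ in $N$, as do \cite[Theorem 5.1]{GZ} and the proof of \cite[Theorem 1.3]{GZ}. The statement of the latter prints $s_1,s_2$ in their place.
\item This is the only theorem for which we interpolate, in order to use its $L^2$ hypothesis. The scales are those of \cite{MNRTT,NPT,GZ}, and the auxiliary norm in Section 5 is a local form of one of the mixed norms in \cite{GZ}.
\end{enumerate}

Section 2 reduces the operator to a lattice sum, and Section 3 completes the proof of Theorem \ref{T1}. Sections 4 and 5 prove Theorems \ref{T2} and \ref{T3}.

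\textbf{Notations.} We write $\jb{x}=(1+|x|^2)^{1/2}$ and $\hat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}dx$. Points of $\R^{2d}$ are written $z=(x,\xi)$, $y=(y_1,y_2)$, $\zeta=(\zeta_1,\zeta_2)$. The integer part $\lfloor\cdot\rfloor$ acts on each coordinate, and $p'$ is the exponent conjugate to $p$. Constants in $\lesssim$ and $\sim$ may depend on $d$, the exponents, fixed windows, and $C_0,C_1,R,\delta$, but not on $N$.

\section{Preliminaries}

\subsection{Modulation spaces}

For a nonzero window $\phi\in\cS$, let
\[
V_\phi f(x,\xi)=\int f(t)\overline{\phi(t-x)}e^{-2\pi it\cdot\xi}\,dt,\qquad
\|f\|_{M^{p,q}_m}=\|mV_\phi f\|_{L^{p,q}}.
\]
In $L^{p,q}$ and $\ell^{p,q}$ the $p$-norm is taken first, in the first variable. We abbreviate $M^{p,p}$ to $M^p$. The following standard facts hold for $1\le p,q\le\infty$ and all the power weights used here.
\begin{enumerate}
\item[(M1)] Different windows give equivalent norms \cite[Proposition 11.3.2]{G}.
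\item[(M2)] For $u\in\cS'$, $\|u\|_{M^{p,q}_m}\sim\sup\{|\jb{u,g}|:g\in\cS,\ \|g\|_{M^{p',q'}_{1/m}}\le1\}$. (Test $V_\phi u$ against bounded functions of compact support and use \cite[Propositions 11.2.4 and 11.3.2]{G}.)
\item[(M3)] The sequence $F(n)=\sup_{n+[0,1]^{2d}}|V_\phi f|$, $n\in\Z^{2d}$, satisfies $\|F\|_{\ell^{p,q}}\lesssim\|f\|_{M^{p,q}}$ \cite[Theorem 12.2.1]{G}.
\item[(M4)] For real $s,s_1,s_2$ one has $\|\jb{x}^sf\|_{M^{p,q}}\sim\|f\|_{M^{p,q}_{v_{s,0}}}$, $\|\jb{D}^sf\|_{M^{p,q}}\sim\|f\|_{M^{p,q}_{v_{0,s}}}$ and $\|v_{s_1,s_2}\sigma\|_{M^{\infty,1}}\sim\|\sigma\|_{M^{\infty,1}_{v_{s_1,s_2}\otimes1}}$ \cite[Theorem 2.2, Corollary 2.3]{T}. Here $\jb{D}^s$ multiplies $\hat f$ by $\jb{\xi}^s$.
\end{enumerate}

The norm of $W_\epsilon$ is $\sup_{z,\zeta}v_{d+\epsilon,d+\epsilon}(\zeta)|V_\Psi u(z,\zeta)|$, with a window $\Psi$ on $\R^{2d}$. Hence $C_b^\infty\subset W_\epsilon\subset M^{\infty,1}$, where $C_b^\infty$ consists of the functions with bounded derivatives of all orders. We therefore prove sufficiency for $X=M^{\infty,1}$, and necessity with phases for which the functions in $N$ belong to $C_b^\infty$.

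The space $\ell^p_s$ carries the weight $\jb{k}^s$. By H\"older's inequality and its converse, $\ell^p_s\subset\ell^q$ means $s\ge0$ if $p\le q$, and $s>d(1/q-1/p)$ if $q<p$. This proves $(2)\Leftrightarrow(3)$ in Theorems \ref{T1} and \ref{T2}.

\subsection{Analysis of the kernel}

Fix a real $\psi\in C_c^\infty(\R^d)$, supported in $[-2,2]^d$ and equal to $1$ on $[-1,1]^d$. We use $\Psi=\psi\otimes\psi$ as the window on $\R^{2d}$. Fix also a real $\chi\in C_c^\infty(\R^{2d})$, supported in $[-1,1]^{2d}$, with $\int\chi=1$.

For a family $u=(u_j)$ in $C_c(\R^{2d})$, with any index set, put
\[
\|u\|_\cA=\int_{\R^{2d}}\sup_j|\hat u_j(\zeta)|\,d\zeta.
\]
The integrand is lower semicontinuous, hence measurable. Products are taken index by index, and a single function is regarded as a constant family. Young's inequality, a change of variables and the definition of $M^{\infty,1}_{m\otimes1}$ give, respectively,
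\begin{equation}\label{algebra}
\begin{gathered}
\|uu'\|_\cA\le\|u\|_\cA\|u'\|_\cA,\qquad
\|u(t\,\cdot)\|_\cA=\|u\|_\cA\quad(t>0),\\
\big\|\big(m(z)\Psi\,\sigma(z+\cdot)\big)_{z\in\R^{2d}}\big\|_\cA=\|\sigma\|_{M^{\infty,1}_{m\otimes1}}.
\end{gathered}
\end{equation}

From now on $v=v_{s_1,s_2}$, $\|\sigma\|=\|\sigma\|_{M^{\infty,1}_{v\otimes1}}$ and $K=\sigma e^{2\pi i\Phi}$. By Fourier inversion, $\sigma$ is continuous and $|\sigma|\le\|\sigma\|/v$. We denote the Taylor remainder of the phase by
\[
\tau_z(y)=\Phi(z+y)-\Phi(z)-\nabla\Phi(z)\cdot y,
\]
and write $\Psi_{ij}$ for the product of $\Psi$ with the $i$th and $j$th coordinate functions on $\R^{2d}$.

\begin{lemma}[Integrable majorant]\label{envelope}
Suppose that $N<\infty$, with $t_1=t_2=0$. Put $\lambda=\frac12(1+N)^{-1/2}$ and $\chi_\lambda=\lambda^{-2d}\chi(\cdot/\lambda)$. There is $H\ge0$ such that
\[
|V_{\chi_\lambda}K(z,\zeta)|\le v(z)^{-1}H(\zeta-\nabla\Phi(z)),\qquad
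\|H\|_{L^1}\lesssim(1+N)^d\|\sigma\|.
\]
\end{lemma}

\begin{proof}
Let $\theta_z(y)=\Psi(y/\lambda)\tau_z(y)$. Since $\lambda\le1/2$, we have $\Psi(ty)=1$ whenever $\Psi(y/\lambda)\ne0$ and $0\le t\le1$. So Taylor's formula reads
\begin{equation}\label{taylor}
\theta_z(y)=\sum_{i,j=1}^{2d}\int_0^1(1-t)\,\Psi_{ij}(y/\lambda)\cdot\lambda^2\Psi(ty)(\partial_i\partial_j\Phi)(z+ty)\,dt.
\end{equation}
By \eqref{algebra} and Minkowski's inequality, $\|\theta\|_\cA\lesssim\lambda^2N\le1$. On the support of $\chi_\lambda$ we have $\Psi=1$ and $\theta_z=\tau_z$, so
\[
A_z:=v(z)\chi_\lambda\,\sigma(z+\cdot)e^{2\pi i\tau_z}
=\chi_\lambda\cdot v(z)\Psi\,\sigma(z+\cdot)\cdot\sum_{n\ge0}\frac{(2\pi i\theta_z)^n}{n!}.
\]
For each $z$ the series converges uniformly, so we may take Fourier transforms term by term. Then \eqref{algebra} gives
\[
\|A\|_\cA\le\lambda^{-2d}\|\hat\chi\|_{L^1}\|\sigma\|\,e^{2\pi\|\theta\|_\cA}\lesssim(1+N)^d\|\sigma\|.
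\]
Finally $v(z)|V_{\chi_\lambda}K(z,\zeta)|=|\hat A_z(\zeta-\nabla\Phi(z))|$. Take $H=\sup_z|\hat A_z|$.
\end{proof}

\subsection{Reduction to a lattice sum}

Let $f,g\in\cS$ and $U=g\otimes\overline{\hat f}$, so that $\jb{T_{\sigma,\Phi}f,g}=\int K\overline U$. For $\Theta\in C_c^\infty(\R^{2d})$, Parseval's identity in $\zeta$ gives
\[
\iint V_\Theta K\,\overline{V_\Psi U}\,d\zeta\,dz=\int\Theta\Psi\cdot\int K\overline U.
\]
Also $|V_\Psi U(z,\zeta)|=|V_{\check\psi}f(\zeta_2,\xi)|\,|V_\psi g(x,\zeta_1)|$, where $\check\psi$ is the inverse Fourier transform of $\psi$. Thus, if $\int\Theta\Psi=1$,
\begin{equation}\label{parseval}
|\jb{T_{\sigma,\Phi}f,g}|\le\iint|V_\Theta K(z,\zeta)|\,|V_{\check\psi}f(\zeta_2,\xi)|\,|V_\psi g(x,\zeta_1)|\,d\zeta\,dz.
\end{equation}

Let $F$ and $G$ be the sequences that (M3) attaches to $V_{\check\psi}f$ and $V_\psi g$. For $\zeta\in\R^{2d}$ and $\omega\in[0,1)^{2d}$, define $a,b:\Z^{2d}\to\Z^d$ by
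\[
a(k,l)=\lfloor\zeta_2+\nabla_\xi\Phi((k,l)+\omega)\rfloor,\qquad
b(k,l)=\lfloor\zeta_1+\nabla_x\Phi((k,l)+\omega)\rfloor,
\]
and set
\[
\Sigma=\sum_{k,l\in\Z^d}\jb{k}^{-s_1}\jb{l}^{-s_2}F(a(k,l),l)\,G(k,b(k,l)).
\]

\begin{proposition}\label{reduction}
Under the hypothesis of Lemma \ref{envelope}, the bound \eqref{norm} holds as soon as
\begin{equation}\label{goal}
\Sigma\lesssim\|F\|_{\ell^{p,q}}\|G\|_{\ell^{p',q'}}\qquad\text{uniformly in }f,g,\zeta,\omega.
\end{equation}
\end{proposition}

\begin{proof}
Apply \eqref{parseval} with $\Theta=\chi_\lambda$, use Lemma \ref{envelope}, and translate $\zeta$ by $\nabla\Phi(z)$. This bounds $|\jb{T_{\sigma,\Phi}f,g}|$ by
\[
\int H(\zeta)\int v(z)^{-1}|V_{\check\psi}f(\zeta_2+\nabla_\xi\Phi(z),\xi)|\,|V_\psi g(x,\zeta_1+\nabla_x\Phi(z))|\,dz\,d\zeta.
\]
Writing $z=(k,l)+\omega$ shows that the inner integral is $\lesssim\sup_\omega\Sigma$. Now use (M3) and (M2).
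\end{proof}

The remaining hypotheses on $\Phi$ enter through two observations. First, two applications of \eqref{growth} give
\begin{equation}\label{shift}
\jb{b(k,l)-b(0,l)}\lesssim\jb{k}^{1-\alpha}.
\end{equation}
Second, a unit cube is a union of boundedly many sets of diameter less than $\delta$. So uniform separation implies:
\begin{enumerate}
\item[(S)] Under each map $\nabla_\xi\Phi(\cdot,\xi)$ or $\nabla_x\Phi(x,\cdot)$, the preimage of a unit cube is a union of boundedly many sets of diameter at most $R$.
\end{enumerate}
In that case all the maps $a(\cdot,l)$ and $b(k,\cdot)$ are at most $L$-to-one, with $L=L(d,R,\delta)$.

\section{Boundedness on $M^{p,q}$ for separated phases}

\subsection{An inequality for sequences}

\begin{lemma}\label{holder}
Let $a,b:\Z^{2d}\to\Z^d$ be such that all the maps $a(\cdot,l)$ and $b(k,\cdot)$ are at most $L$-to-one. Let $F,G,w$ be nonnegative on $\Z^{2d}$. Put $1/r=|1/p-1/q|$ and
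\[
C_w=\begin{cases}\sup_l\|w(l,\cdot)\|_r,&q\le p,\\ \sup_m\|w(\cdot,m)\|_r,&p<q.\end{cases}
\]
Then
\[
\sum_{k,l}w(l,b(k,l))\,F(a(k,l),l)\,G(k,b(k,l))\le LC_w\|F\|_{\ell^{p,q}}\|G\|_{\ell^{p',q'}}.
\]
\end{lemma}

\begin{proof}
Let $E_{l,m}=\{k:b(k,l)=m\}$ and
\[
\widetilde F(l,m)=\|F(a(\cdot,l),l)\|_{\ell^p(E_{l,m})},\qquad
\widetilde G(l,m)=\|G(\cdot,m)\|_{\ell^{p'}(E_{l,m})}.
\]
By H\"older's inequality on each $E_{l,m}$, the sum is at most $\sum_{l,m}w\widetilde F\widetilde G$. For fixed $l$, the sets $E_{l,m}$ partition $\Z^d$. For fixed $m$, each $k$ lies in at most $L$ of them. Hence
\begin{equation}\label{rows}
\|\widetilde F(l,\cdot)\|_p\le L^{1/p}\|F(\cdot,l)\|_p,\qquad
\|\widetilde G(\cdot,m)\|_{p'}\le L^{1/p'}\|G(\cdot,m)\|_{p'}.
\end{equation}

If $q\le p$, use $\sum w\widetilde F\widetilde G\le\|w\widetilde F\|_{\ell^q(\Z^{2d})}\|\widetilde G\|_{\ell^{q'}(\Z^{2d})}$. Since $1/q=1/r+1/p$ and $p'\le q'$,
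\[
\|(w\widetilde F)(l,\cdot)\|_q\le C_w\|\widetilde F(l,\cdot)\|_p,\qquad
\|\widetilde G(\cdot,m)\|_{q'}\le\|\widetilde G(\cdot,m)\|_{p'}.
\]
If $p<q$, use $\sum w\widetilde F\widetilde G\le\|\widetilde F\|_{\ell^q(\Z^{2d})}\|w\widetilde G\|_{\ell^{q'}(\Z^{2d})}$. Since $1/q'=1/r+1/p'$,
\[
\|\widetilde F(l,\cdot)\|_q\le\|\widetilde F(l,\cdot)\|_p,\qquad
\|(w\widetilde G)(\cdot,m)\|_{q'}\le C_w\|\widetilde G(\cdot,m)\|_{p'}.
\]
In both cases, insert \eqref{rows} and take the $\ell^q$ norm in $l$ and the $\ell^{q'}$ norm in $m$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}: sufficiency}

Assume (3). By Proposition \ref{reduction} and Lemma \ref{holder}, it is enough to find $w$ with
\[
\jb{k}^{-s_1}\jb{l}^{-s_2}\lesssim w(l,b(k,l)),\qquad C_w\lesssim1.
\]
In both cases below, the first property follows from \eqref{shift} and $s_1,s_2\ge0$.

\textbf{Case 1: $\alpha=1$.} Let $w(l,m)$ be the indicator of $|m-b(0,l)|\le C$, with $C$ the constant in \eqref{shift}. Since $b(0,\cdot)$ is at most $L$-to-one, each row and each column of $w$ has boundedly many nonzero entries. So $C_w\lesssim1$.

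\textbf{Case 2: $\alpha<1$.} Put $\beta=s_1/(1-\alpha)$ and
\[
w(l,m)=\jb{m-b(0,l)}^{-\beta}\jb{l}^{-s_2}.
\]
If $p=q$, then $C_w\le1$. If $q<p$, then (3) says $\beta>d/r$, so $C_w\le\|\jb{\cdot}^{-\beta}\|_r<\infty$. If $p<q$, then (3) says $\beta+s_2>d/r$. Since
\[
w(l,m)\le\jb{m-b(0,l)}^{-\beta-s_2}+\jb{l}^{-\beta-s_2},
\]
we get $C_w\le(L^{1/r}+1)\|\jb{\cdot}^{-\beta-s_2}\|_r<\infty$. This proves (1) and \eqref{norm}. \qed

\subsection{Proof of Theorem \ref{T1}: necessity}

Let $\rho=1/10$. Fix $h\in C_c^\infty(B(0,\rho))$ with $h\ge0$ and $h(0)>0$, and a real $\phi\in C_c^\infty(B(0,3\rho))$ with $\phi=1$ on $B(0,2\rho)$. Write $P_{x,\xi}$ for the indicator of $B(x,\rho)\times B(\xi,\rho)$.

\begin{lemma}[Test functions]\label{packets}
Let $\nu\in C^\infty(\R^d)$ be real, with Hessian of operator norm at most $2$, and let $u=\jb{\cdot}^{-s_1}e^{2\pi i\nu}$. Let $f(t)=\sum_kc_ke^{2\pi i\xi_k\cdot t}h(t-x_k)$ be a finite sum with $c_k\ge0$.
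\begin{enumerate}
\item[(i)] If $|\eta-\nabla\nu(x)|\le1$, then $|V_hu(x,\eta)|\gtrsim\jb{x}^{-s_1}$.
\item[(ii)] $\|f\|_{M^{p,q}_{v_{0,s_2}}}\lesssim\big\|\sum_kc_k\jb{\xi_k}^{s_2}P_{x_k,\xi_k}\big\|_{L^{p,q}}$.
\item[(iii)] If $|x_j-x_k|\ge1/2$ for $j\ne k$, then $|V_\phi(uf)|\gtrsim\sum_kc_k\jb{x_k}^{-s_1}P_{x_k,\xi_k+\nabla\nu(x_k)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $|t|\le\rho$ we have $|\nu(x+t)-\nu(x)-\eta\cdot t|\le\rho+\rho^2<1/6$. Removing a constant phase and taking real parts gives $|V_hu(x,\eta)|\ge\frac12\int\jb{x+t}^{-s_1}h(t)\,dt$.

(ii) Since $V_\phi h$ decays rapidly,
\[
\jb{\xi}^{s_2}|V_\phi f(z)|\lesssim\sum_kc_k\jb{\xi_k}^{s_2}\jb{z-(x_k,\xi_k)}^{-2d-1}.
\]
The right side is comparable to $\jb{\cdot}^{-2d-1}*\sum_kc_k\jb{\xi_k}^{s_2}P_{x_k,\xi_k}$. Convolution with an integrable function is bounded on $L^{p,q}$.

(iii) If $|x-x_k|<\rho$, then $\phi(\cdot-x)$ equals $1$ on the $k$th bump and vanishes on the others. Thus $V_\phi(uf)(x,\xi)=c_kV_hu(x_k,\xi-\xi_k)$, and (i) applies.
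\end{proof}

Let $\mu(x)=\jb{x}^{2-\alpha}$. Its second derivatives belong to $C_b^\infty$, and
\begin{equation}\label{mu}
\nabla\mu(x)=(2-\alpha)\jb{x}^{-\alpha}x,\qquad
\|\operatorname{Hess}\mu(x)\|\le2\jb{x}^{-\alpha}.
\end{equation}
If $\alpha<1$, then for each $\eta\in\R^d$ the function $\mu(x)-\eta\cdot x$ attains its minimum at a point $x_\eta$. By \eqref{mu},
\begin{equation}\label{points}
\nabla\mu(x_\eta)=\eta,\qquad\jb{x_\eta}^{1-\alpha}\sim\jb{\eta},\qquad|x_\eta-x_{\eta'}|\ge\tfrac12|\eta-\eta'|.
\end{equation}

Assume (1), and apply it to $\sigma=1/v$ and $\Phi=\mu(x)+x\cdot\xi$, which satisfy its hypotheses. Then $T_{\sigma,\Phi}\jb{D}^{s_2}f=uf$, where $u=\jb{\cdot}^{-s_1}e^{2\pi i\mu}$. By (M4) and Lemma \ref{packets},
\begin{equation}\label{test}
\Big\|\sum_kc_k\jb{x_k}^{-s_1}P_{x_k,\xi_k+\nabla\mu(x_k)}\Big\|_{L^{p,q}}
\lesssim\Big\|\sum_kc_k\jb{\xi_k}^{s_2}P_{x_k,\xi_k}\Big\|_{L^{p,q}}
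\end{equation}
whenever the $x_k$ are $1/2$-separated. With a single term, this says $\jb{x}^{-s_1}\lesssim\jb{\xi}^{s_2}$ for all $x,\xi$. Hence $s_1,s_2\ge0$.

If $\alpha<1$, take the points $x_k$, $k\in\Z^d$, from \eqref{points}, and let $\beta=s_1/(1-\alpha)$. The choices $\xi_k=0$ and $\xi_k=-k$ turn \eqref{test} into
\[
\|c_k\jb{k}^{-\beta}\|_{\ell^q}\lesssim\|c_k\|_{\ell^p}
\qquad\text{and}\qquad
\|c_k\jb{k}^{-\beta}\|_{\ell^p}\lesssim\|c_k\jb{k}^{s_2}\|_{\ell^q}.
\]
These are the embeddings in (2). The proof of Theorem \ref{T1} is complete. \qed

\section{Boundedness on $M^{p,q}$ for non-separated phases}

\subsection{Proof of Theorem \ref{T2}: sufficiency}

Assume (3). We verify \eqref{goal}. Let $E_{l,m}=\{k:b(k,l)=m\}$ as before, and put $e_l(m)=\|\jb{\cdot}^{-s_1}\|_{\ell^p(E_{l,m})}$. Bound $F(a(k,l),l)$ by $\|F(\cdot,l)\|_p$, and apply H\"older's inequality in $k\in E_{l,m}$ and then in $m$:
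\[
\Sigma\le\sum_l\jb{l}^{-s_2}\|F(\cdot,l)\|_p\,\|e_l\|_q\,\|G\|_{\ell^{p',q'}}.
\]
Since $\ell^q_{s_2}\subset\ell^1$, it remains to show that $\|e_l\|_q\lesssim1$.

We have $\|e_l\|_p=\|\jb{\cdot}^{-s_1}\|_p<\infty$. This settles the case $p\le q$. It also settles $\alpha=1$, because then $e_l$ has boundedly many nonzero entries by \eqref{shift}. Suppose that $q<p$ and $\alpha<1$, and put $1/r=1/q-1/p$. By (3), $s_1>d/p+(1-\alpha)d/r$. So $s_1=s+(1-\alpha)\gamma$ with $s>d/p$ and $\gamma>d/r$. By \eqref{shift},
\[
e_l(m)\lesssim\jb{m-b(0,l)}^{-\gamma}\|\jb{\cdot}^{-s}\|_{\ell^p(E_{l,m})}.
\]
Therefore $\|e_l\|_q\lesssim\|\jb{\cdot}^{-\gamma}\|_r\|\jb{\cdot}^{-s}\|_p<\infty$. \qed

\subsection{Proof of Theorem \ref{T2}: necessity}

Assume (1). As in \cite{GZ}, we test on operators of rank one. Take $\sigma=1/v$ and $\Phi(x,\xi)=\nu(x)$, with $\nu=0$ or $\nu=\mu$. Then $T_{\sigma,\Phi}\jb{D}^{s_2}f=f(0)u$, with $u$ as in Lemma \ref{packets}. Part (ii) of that lemma, with $x_k=0$ and $\xi_k=k$, gives
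\[
\|c\|_{\ell^1}\|u\|_{M^{p,q}}\lesssim\|c\|_{\ell^q_{s_2}}.
\]
Hence $\ell^q_{s_2}\subset\ell^1$ and $u\in M^{p,q}$. For $\nu=0$, part (i) now gives $\jb{\cdot}^{-s_1}\in L^p$, that is, $\ell^\infty_{s_1}\subset\ell^p$.

Let $\nu=\mu$ and $\alpha<1$. On the ball $|x-x_\eta|\le\frac14\jb{x_\eta}^\alpha$ we have $\frac34\le\jb{x}/\jb{x_\eta}\le\frac54$, so $|\nabla\mu(x)-\eta|\le1$ by \eqref{mu}. Part (i) and \eqref{points} yield
\[
\|V_hu(\cdot,\eta)\|_{L^p}\gtrsim\jb{x_\eta}^{\alpha d/p-s_1}\sim\jb{\eta}^{-(s_1-\alpha d/p)/(1-\alpha)}.
\]
The right side must belong to $L^q$, which is the last embedding in (2). \qed

\section{Boundedness on $M^p$ for phases of high growth}

\begin{proposition}[The case $p=1$]\label{high}
Let $\Phi$ satisfy the $(-\infty,t_1,t_2)$-growth and uniform separation conditions, and let $\sigma\in M^{\infty,1}$. Then $T_{\sigma,\Phi}$ maps $M^1_{v_{0,dt_2/2}}$ to $M^1_{v_{-dt_1/2,0}}$ with norm $\lesssim Q:=(1+N)^d\|\sigma\|_{M^{\infty,1}}$.
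\end{proposition}

\begin{proof}
Put $v_*=v_{dt_1/2,dt_2/2}$. By (M2) and \eqref{parseval} with $\Theta=\Psi/\|\Psi\|_2^2$, it suffices to prove
\begin{equation}\label{column}
\iint v_*(z)^{-1}|V_\Psi K(z,\zeta)|\,d\zeta_1\,dx\lesssim Q\qquad\text{for all }\xi,\zeta_2.
\end{equation}
Fix $\xi$, and let $z=(x,\xi)$ and $\lambda=\frac12(1+N)^{-1/2}$. Define
\[
\Lambda_xy=\lambda\big(\jb{x}^{-t_1/2}y_1,\jb{\xi}^{-t_2/2}y_2\big),\qquad\text{so that}\quad\det\Lambda_x=\lambda^{2d}/v_*(z).
\]
With $\Omega=[-3,3]^{2d}$, we have $\int_\Omega\chi(\Lambda_x^{-1}(y-\omega))\,d\omega=\det\Lambda_x$ for $y$ in the support of $\Psi$. Inserting this in the definition of $V_\Psi K$ gives
\begin{equation}\label{average}
v_*(z)^{-1}|V_\Psi K(z,\zeta)|\le\int_\Omega|\hat A_x(\zeta-\nabla\Phi(z+\omega))|\,d\omega,
\end{equation}
where $A_x$, which also depends on $\omega$, is
\[
A_x(y)=\lambda^{-2d}\chi(\Lambda_x^{-1}y)\cdot\Psi(y+\omega)\cdot\Psi(y)\sigma(z+\omega+y)\cdot e^{2\pi i\theta_x(y)},
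\]
and $\theta_x(y)=\Psi(\Lambda_x^{-1}y)\tau_{z+\omega}(y)$.

Fix $\omega\in\Omega$. For families indexed by $x$, put
\[
\|u\|_\cB=\int\sup_x\Big(\int|\hat u_x(\zeta_1,\zeta_2)|\,d\zeta_1\Big)d\zeta_2\le\|u\|_\cA.
\]
This norm is submultiplicative by Young's inequality. The dilation of $y_2$ does not depend on $x$, so a change of variables gives $\|(\Theta\circ\Lambda_x^{-1})_x\|_\cB=\|\hat\Theta\|_{L^1}$ for $\Theta\in C_c^\infty$.

Formula \eqref{taylor} holds for $\theta_x$ with $z$, $y/\lambda$, $\lambda^2$ replaced by $z+\omega$, $\Lambda_x^{-1}y$, $\lambda_i\lambda_j$, where the $\lambda_i$ are the diagonal entries of $\Lambda_x$. Let $m_{ij}\in\{v_{-t_1,0},1,v_{0,-t_2}\}$ be the weight attached to $\partial_i\partial_j\Phi$ in $N$. Then $\lambda_i\lambda_j\lesssim\lambda^2m_{ij}(z+\omega)$. So \eqref{algebra} and (M4) give $\|\theta\|_\cB\lesssim\lambda^2N\le1$. Expanding the exponential as in Lemma \ref{envelope}, we obtain $\|A\|_\cB\lesssim Q$.

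Thus $H(\eta)=\sup_x\|\hat A_x(\cdot,\eta)\|_{L^1}$ has integral $\lesssim Q$. Since $A_x(y)=A_x(y)\psi(y_2)$, we also have $H\le H*|\hat\psi|$. Consequently
\begin{multline*}
\iint|\hat A_x(\zeta-\nabla\Phi(z+\omega))|\,d\zeta_1\,dx\\
\le\int H(\eta)\int|\hat\psi(\zeta_2-\eta-\nabla_\xi\Phi(z+\omega))|\,dx\,d\eta\lesssim Q,
\end{multline*}
because the inner integral is bounded, by (S) and the rapid decay of $\hat\psi$. With \eqref{average}, this proves \eqref{column}.
\end{proof}

Let $\tilde\sigma,\tilde\Phi$ be obtained by exchanging $x$ and $\xi$. Then $\int(T_{\sigma,\Phi}f)\hat g=\int(T_{\tilde\sigma,\tilde\Phi}g)\hat f$. Each $M^p$ is invariant under conjugation and the Fourier transform, so (M2) gives
\[
\|T_{\sigma,\Phi}\|_{\cL(M^{p'})}\sim\|T_{\tilde\sigma,\tilde\Phi}\|_{\cL(M^p)}.
\]
The exchange preserves the hypotheses in Theorem \ref{T3}(1), with $(s_1,t_1)$ and $(s_2,t_2)$ swapped. We may therefore assume $p\le2$, prove sufficiency only on $M^p$, and prove necessity only for $s_1$.

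\begin{proof}[Proof of Theorem \ref{T3}: sufficiency]
Let $\gamma=2/p-1$. For $1<p<2$ and power weights $m$, complex interpolation gives $[M^2,M^1_m]_\gamma=M^p_{m^\gamma}$; see \cite{FG} or \cite[Section 2]{CN}. By Proposition \ref{high} and the assumed bound on $L^2=M^2$, the map
\[
T_{v\sigma,\Phi}:M^p_{v_{0,\gamma dt_2/2}}\longrightarrow M^p_{v_{-\gamma dt_1/2,0}}
\]
has norm $\lesssim(1+N)^{d\gamma}\|\sigma\|$ for $1\le p\le2$. Since $T_{\sigma,\Phi}=\jb{x}^{-s_1}T_{v\sigma,\Phi}\jb{D}^{-s_2}$ and $s_j\ge\gamma dt_j/2$, the claim follows from (M4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}: necessity]
With $h,\phi$ as in Section 3, take
\[
\sigma=1/v,\qquad\Phi=\nu(x)+x\cdot\xi,\qquad\nu(x)=\sum_{k\in\Z^d}\jb{k}^{t_1}|x-k|^2\phi(x-k).
\]
The hypotheses in (1) hold: the entries of $\jb{x}^{-t_1}\operatorname{Hess}\nu$ lie in $C_b^\infty$, and $T_{1,\Phi}$ is multiplication by $e^{2\pi i\nu}$. Let $f_k=\jb{\cdot}^{s_1}h(\cdot-k)$. The functions $\jb{k}^{-s_1}f_k(\cdot+k)$ form a bounded set in $\cS$. So by (1) and (M4),
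\[
u_k:=T_{\sigma,\Phi}\jb{D}^{s_2}f_k=e^{2\pi i\kappa|\cdot-k|^2}h(\cdot-k),\qquad\kappa=\jb{k}^{t_1},
\]
satisfies $\|u_k\|_{M^p}\lesssim\jb{k}^{s_1}$. The Fourier transform of $e^{2\pi i\kappa|x|^2}$ has constant modulus $(2\kappa)^{-d/2}$, whence $|V_\psi u_k|\le(2\kappa)^{-d/2}\|\hat h\|_1\|\hat\psi\|_1$. Therefore
\[
1\sim\|V_\psi u_k\|_2^2\le\|V_\psi u_k\|_p^p\,\|V_\psi u_k\|_\infty^{2-p}\lesssim\jb{k}^{ps_1-dt_1(2-p)/2}.
\]
Letting $|k|\to\infty$ gives $s_1\ge dt_1(1/p-1/2)$.
\end{proof}

\end{document}
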